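\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\eps{\varepsilon}
\newcommand{\dist}[2]{\operatorname{d}[#1;#2]}
\newcommand{\ent}[1]{\mathbf{H}[#1]}
\numberwithin{equation}{section}

\begin{document}

\title{Spread sets with sparse iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two natural routes to the polynomial Bogolyubov conjecture fail in abelian groups of bounded torsion. First, for every $k$ and $\eps>0$ there are sets $A \subseteq (\Z/m\Z)^n$ whose density on every coset of index $N$ is at most $N^{\eps}$ times their global density, but for which $kA$ has exponentially small density. Second, for a set of doubling at most $K$, the subgroup closest to $A$ in entropic Ruzsa distance need not lie in $\ell A-\ell A$ until $\ell \gg \log\log K$. The conjecture itself is neither proved nor disproved.
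\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an abelian group of torsion $m$, and let $A \subseteq G$ be a finite non-empty set with $|A+A| \leq K|A|$. Gowers, Green, Manners and Tao~\cite{ggmt,ggmt-torsion} proved Marton's conjecture that $A$ is covered by $(2K)^{O_m(1)}$ cosets of a subgroup $H$ with $|H| \leq |A|$. The subgroup constructed in~\cite{ggmt-torsion} lies in $\ell A-\ell A$ with $\ell$ polylogarithmic in $K$. They left open the \emph{polynomial Bogolyubov conjecture}, which asks for a subgroup of size $(2K)^{-O_m(1)}|A|$ in $2A-2A$. It is also open with any fixed number of summands in place of four.

For a set $A \subseteq \F_2^n$ of density $e^{-L}$, with $L \geq 1$, the conjecture predicts a subspace of codimension $O(L)$ in $4A$. Sanders~\cite{sanders} obtained codimension $O(L^4)$, and this was improved to $O(L^3)$ by Fei~\cite{fei} and by Hosseini, Kelley and Lovett~\cite{hkl}. Codimension $O(L^2)$ is obtained for $8A$ in~\cite{hkl}, and for $12A$ by Polcyn, Reiher and Schoen~\cite{prs}.

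We have not been able to settle the conjecture, and we do not improve these bounds. Our results are negative and elementary, and are much more modest than the theorem of~\cite{ggmt-torsion}. They show that two statements which would imply the conjecture are false, however many summands are allowed.

The first concerns density increments.

\begin{definition}
A non-empty subset $A$ of a finite abelian group $G$ is \emph{$\eps$-spread} if
\[ \frac{|A \cap V|}{|V|} \leq N^{\eps}\, \frac{|A|}{|G|} \]
for every $N$ and every coset $V$ of a subgroup of index $N$.
\end{definition}

Any set of density $e^{-L}$ becomes $\eps$-spread on a coset of index at most $e^{L/\eps}$: choose $V$ to maximize $N^{-\eps}|A\cap V|/|V|$. The conjecture for dense sets, with a bounded number of summands, would therefore follow from an assertion of the form
\begin{equation}\label{hope}
A \text{ is $\eps$-spread} \quad \Longrightarrow \quad kA = G
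\end{equation}
for a single pair $(k,\eps)$ depending only on $m$. In $\F_2^n$, the work of Kelley and Meka~\cite{km} shows that~\eqref{hope} holds with $k=3$ when $\eps$ is a suitable negative power of $L$. Statements to the effect that spread sets mix rapidly have also been deduced from Marton's conjecture for use in extractor constructions~\cite[\S 7.4]{extractors}.

Our main result is that~\eqref{hope} fails for every pair $(k,\eps)$, even if $A$ is extremely well equidistributed and the conclusion is greatly weakened. Write $T_0(x) \coloneqq x$ and $T_{j+1}(x) \coloneqq 2^{T_j(x)}$.

\begin{theorem}\label{mainthm}
Let $m \geq 2$, $k \geq 1$ and $0<\eps\leq 1$. There is some $\delta>0$, with $1/\delta \leq T_k(C_m \log(2/\eps))$, such that for arbitrarily large $n$ the group $G=(\Z/m\Z)^n$ contains a non-empty set $A$, of density $\alpha$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
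\item $A$ is $\eps$-spread.
\item On every coset of index at most $e^{\delta n}$, the density of $A$ differs from $\alpha$ by at most $e^{-\delta n}\alpha$.
\item If $S \coloneqq A \cup -A \cup \{0\}$, then $|kS| \leq e^{-2\delta n}|G|$.
\end{enumerate}
\end{theorem}

The closest earlier result that we know of is the barrier of Hosseini, Kelley and Lovett~\cite[Theorem 4]{hkl}. They exhibit sets whose $k$-fold \emph{convolution} is far from being invariant under any subspace of codimension at most $c_k L^{k/(k-1)}$. Their examples are products of Hamming balls, and satisfy $A+A+A=\F_2^n$. They therefore leave open any approach that uses the support of the convolution, such as~\eqref{hope}. In \cref{mainthm} it is the support itself that is small, although the quantitative loss this forces is far smaller than theirs. That loss is as follows.

\begin{proposition}\label{quant}
Let $m,k \geq 2$, $0<\eps\leq 1$ and $L \geq T_{k-1}(C_m\log(2/\eps))$. Then some group $G=(\Z/m\Z)^n$ contains a symmetric $\eps$-spread set $A \ni 0$, of density between $e^{-L}$ and $e^{-L/2}$, with $kA \neq G$.
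\end{proposition}

Thus, for fixed $\eps$, the implication~\eqref{hope} requires $k \geq \log^* L-O_{m,\eps}(1)$. For fixed $k$, it requires $\eps \ll (\log^{(k-2)}L)^{-c_m}$. In particular, passing to a spread set and then applying~\eqref{hope} cannot guarantee a coset in $2A-2A$ of logarithmic index smaller than a constant times $L(\log\log L)^{c_m}$.

Our second theorem concerns the entropic formulation used in~\cite{ggmt-torsion}. The \emph{entropic Ruzsa distance} of two random variables is
\[ \dist{X}{Y} \coloneqq \ent{X'-Y'}-\tfrac12\ent{X}-\tfrac12\ent{Y}, \]
where $X',Y'$ are independent copies of $X,Y$. The main theorem of~\cite{ggmt-torsion} provides a subgroup $H$ with $\dist{U_A}{U_H} \ll_m \log K$. One might hope that a subgroup minimizing this distance is automatically contained in a bounded sumset of $A$. Here we can prove a much larger lower bound on the number of summands.

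\begin{theorem}\label{main-entropy}
Let $m \geq 2$, and let $K$ be sufficiently large in terms of $m$. There are a group $G=(\Z/m\Z)^n$ and a set $A \subseteq G$ with $|A+A|\leq K|A|$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The only subgroup $H$ minimizing $\dist{U_A}{U_H}$ is $G$.
\item If a coset of $H$ lies in $\ell A-\ell A$ for some $1 \leq \ell \leq \frac1{10}\log\log K$, then
\[ \dist{U_A}{U_H} \geq \dist{U_A}{U_G}+(\log K)^{1/2}. \]
\end{enumerate}
\end{theorem}

Both constructions arrange that any $k$ elements of $A$ vanish on a common coordinate. For \cref{mainthm}, we alternate two operations that barely affect spreadness: taking a Cartesian power, and deleting a tiny proportion of a set. Each round neutralizes one more summand, at the price of one more exponential in the dimension. A single round is modelled on the intersecting families, made from one complete block and one point of every other block, that show the limits of the spread lemma for sunflowers~\cite{alwz,lsz}. For \cref{main-entropy} we use the hyperplanes of a projective space, a classical $k$-wise intersecting family, together with the argument behind Shearer's inequality~\cite{cgfs}.

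\subsection{Notation and terminology}
The notations $X=O(Y)$ and $X \ll Y$ mean that $|X|\leq CY$, and subscripts indicate parameters on which $C$ may depend. The positive constants $C_m,c_m$ depend only on $m$ and may vary from line to line. Logarithms are natural unless a base is shown, except that the iterated logarithms $\log^{(j)}$ and $\log^*$ are to base $2$.

We write $kA$ for the sum of $k$ copies of $A$, with $0A=\{0\}$. We write $\mu_A$ for the uniform probability measure on $A$, and $U_A$ for a random variable with that law. Shannon entropy is denoted by $\ent{\cdot}$. The \emph{index} of a coset is the index of the corresponding subgroup, and $\pi_H$ is the quotient map with kernel $H$. For a probability measure $\mu$ and a character $\xi$, put $\widehat\mu(\xi)\coloneqq\sum_x\mu(x)\xi(x)$. Finally, $Z \coloneqq \Z/m\Z$.

\section{Operations preserving spreadness}

Call a probability measure $\mu$ on a finite abelian group \emph{$\eps$-spread} if $\mu(V)\leq N^{\eps-1}$ for every coset $V$ of index $N$. A set $A$ is $\eps$-spread exactly when $\mu_A$ is.

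We will use the following decomposition twice. Given $H \leq G_1\times G_2$, let $H_1$ be the projection of $H$ to $G_1$, and let $H_2\coloneqq\{y:(0,y)\in H\}$. Since $|H|=|H_1||H_2|$, the indices $N,N_1,N_2$ of $H,H_1,H_2$ satisfy
\begin{equation}\label{index}
N=N_1N_2.
\end{equation}

\begin{lemma}\label{operations}
We have the following statements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu_1,\mu_2$ are $\eps$-spread, then so is $\mu_1\otimes\mu_2$.
\item If $\mu$ is $\eps$-spread, then so is $\mu*\nu$ for every probability measure $\nu$.
\item If $A$ is $\eps$-spread and $A'\subseteq A$ has $|A'|\geq(1-\eta)|A|$, where $0\leq\eta\leq\frac12$, then $A'$ is $(\eps+2\eta)$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $V$ be a coset of $H\leq G_1\times G_2$. Its projection to $G_1$ is a coset of $H_1$, and each non-empty fibre is a coset of $H_2$. Hence, by~\eqref{index},
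\[ (\mu_1\otimes\mu_2)(V)\leq N_1^{\eps-1}N_2^{\eps-1}=N^{\eps-1}. \]

Part (ii) holds because $\mu*\nu$ is an average of translates of $\mu$.

In (iii) there is nothing to check when $N=1$. By convexity, $-\log_2(1-\eta)\leq2\eta$, so for $N\geq2$ we have
\[ \mu_{A'}(V)\leq(1-\eta)^{-1}\mu_A(V)\leq 2^{2\eta}N^{\eps-1}\leq N^{\eps+2\eta-1}. \qedhere\]
\end{proof}

\section{The basic construction}

\begin{proposition}\label{basic}
Let $m\geq2$, $k\geq1$ and $0<\eps\leq1$. There are an integer $r\geq4$ with
\begin{equation}\label{r-bound}
6r\log_2(4m)\leq T_{k-1}(C_m\log(2/\eps))
\end{equation}
and a symmetric $\eps$-spread set $B\subseteq Z^r$ containing $0$, such that every element of $kB$ has a zero coordinate. In particular, $kB\neq Z^r$.
\end{proposition}

\begin{proof}
Put $s\coloneqq\lceil\log(2/\eps)\rceil$, $r_0\coloneqq1$ and $B_0\coloneqq Z$. Given $B_{j-1}\subseteq Z^{r_{j-1}}$, define
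\[ t_j\coloneqq(s+j)m^{r_{j-1}},\qquad r_j\coloneqq t_jr_{j-1}, \]
and
\[ B_j\coloneqq\bigl\{(x^{(1)},\dots,x^{(t_j)})\in B_{j-1}^{t_j} : x^{(i)}=0\text{ for some }i\bigr\}. \]
Each $B_j$ is symmetric and contains $0$. We take $B\coloneqq B_k$ and $r\coloneqq r_k$.

We first show by induction that every element of $jB_j$ has a zero coordinate. This is clear for $j=0$. Let $j \geq 1$ and $x_1,\dots,x_j\in B_j$, and choose $i$ with $x_j^{(i)}=0$. The $i$th block of $x_1+\dots+x_j$ is
\[ x_1^{(i)}+\dots+x_{j-1}^{(i)}\in(j-1)B_{j-1}, \]
which has a zero coordinate by the induction hypothesis.

Next we check spreadness. Since $|B_{j-1}|\leq m^{r_{j-1}}$, the proportion of $B_{j-1}^{t_j}$ lying outside $B_j$ is
\[ (1-1/|B_{j-1}|)^{t_j}\leq e^{-s-j}\leq\tfrac12. \]
The set $B_0$ is $0$-spread. By \cref{operations}(i) and (iii), the set $B_k$ is therefore spread with parameter
\[ \sum_{j=1}^k2e^{-s-j}\leq 2e^{-s}\leq\eps. \]

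It remains to bound $r$. We have $r_1=(s+1)m\geq\max(4,s+2)$, and the $r_j$ are strictly increasing, so $s+j\leq r_{j-1}$ for $j\geq2$. With $c\coloneqq\log_2(4m)$, this gives
\[ r_j\leq r_{j-1}^2m^{r_{j-1}}\leq2^{cr_{j-1}}\qquad(j\geq2). \]
As $6c\leq2^{5c}$, the numbers $y_j\coloneqq6cr_j$ satisfy $y_j\leq2^{y_{j-1}}$ for $j\geq2$. Since $y_1\leq C_m\log(2/\eps)$, we obtain~\eqref{r-bound}.
\end{proof}

\begin{proof}[Proof of \cref{quant}]
Let $B$ be as in \cref{basic}, and write its density as $e^{-L_0}$. Then $0<L_0\leq r\log m\leq L$ by~\eqref{r-bound}. Put $t\coloneqq\lfloor L/L_0\rfloor$ and $A\coloneqq B^t$. We have $L/2\leq tL_0\leq L$. The set $A$ is $\eps$-spread by \cref{operations}(i), and $kA=(kB)^t\neq Z^{rt}$.
\end{proof}

\begin{remark}
These sets do not contradict the polynomial Bogolyubov conjecture. Take $m=2$. The set $A=B^t$ is closed under replacing coordinates by zero. By Frankl's bound for $3$-wise intersecting families with large intersections~\cite{frankl}, some three elements of $A$ have only $O(L)$ common zeros. It follows that $3A$ contains a coordinate subspace of codimension $O(L)$. What \cref{quant} shows is that an argument may have to pass to a proper subspace even though no coset offers a density increment of rate $\eps$.
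\end{remark}

\section{Making the example equidistributed}

We now prove \cref{mainthm}. A power of $B$ already has a sparse $k$-fold sumset. We add a small subgroup to it in order to remove all large Fourier coefficients, and then sample a set from the resulting measure.

At the cost of changing $C_m$, we may assume that
\begin{equation}\label{eps-small}
\eps\leq\frac1{10\log_2m}.
\end{equation}
Apply \cref{basic} with $\eps/2$ in place of $\eps$, obtaining $B\subseteq\Gamma\coloneqq Z^r$. Set
\[ q\coloneqq|\Gamma|\geq16,\qquad\theta\coloneqq q^{-4},\qquad\delta\coloneqq\frac{\theta}{4r}. \]
Then $1/\delta\leq q^6$, which has the required size by~\eqref{r-bound}. Let $t$ be sufficiently large in terms of all these parameters, and put $G\coloneqq\Gamma^t$ and $n\coloneqq rt$. Note that $\delta n=\theta t/4$.

\subsection{Removing the large Fourier coefficients}

\begin{lemma}\label{measure}
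There is an $(\eps/2)$-spread probability measure $\mu$ on $G$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(x)\leq|B|^{-t}$ for every $x \in G$;
\item $|\widehat\mu(\xi)|\leq2^{-\theta t}$ for every non-trivial character $\xi$;
\item the support $\Sigma$ of $\mu$ is symmetric, contains $0$, and satisfies
\[ |k\Sigma|\leq e^{-2\delta n}|G|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial character of $\Gamma$, of order $d\leq m$. Each of the $d$ cosets of its kernel has $\mu_B$-measure $p_i\leq d^{\eps/2-1}$. By~\eqref{eps-small},
\begin{equation}\label{half}
|\widehat{\mu_B}(\chi)|\leq\sum_{i=1}^d\Bigl|p_i-\frac1d\Bigr|=2\sum_{i=1}^d\max\Bigl(p_i-\frac1d,0\Bigr)\leq2(d^{\eps/2}-1)\leq\frac12.
\end{equation}

Call a non-trivial character of $G=\Gamma^t$ \emph{light} if it is non-trivial on at most $\theta t$ of the $t$ factors. The number of light characters is at most
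\[ \sum_{i\leq\theta t}\binom ti q^i\leq M\coloneqq(eq/\theta)^{\theta t}. \]
We argue as in the Gilbert--Varshamov bound. Let $C$ be generated by $u\coloneqq\lfloor\log_2M\rfloor+1$ independent uniform elements of $G$. A given non-trivial character is trivial on $C$ with probability at most $2^{-u}<1/M$. We may therefore fix a choice of $C$ on which no light character is trivial. Since $m \leq q$ and $q\geq16$, we have $(1+5\log q)\log_2m\leq q^3/4$, and hence
\begin{equation}\label{c-size}
|C|\leq m^u\leq m\exp\bigl(\theta t(1+5\log q)\log_2m\bigr)\leq me^{t/(4q)}.
\end{equation}

Define $\mu\coloneqq\mu_{B^t}*\mu_C$. It is $(\eps/2)$-spread by \cref{operations}(i) and (ii), and (i) is immediate.

If $\xi$ is non-trivial and $\widehat\mu(\xi)\neq0$, then $\xi$ is trivial on $C$, so it is not light. Multiplying the bounds~\eqref{half} over the more than $\theta t$ factors on which $\xi$ is non-trivial gives (ii).

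Finally, $\Sigma=B^t+C$ is symmetric and contains $0$, and $k\Sigma=(kB)^t+C$. As $|kB|\leq q-1$, it follows from~\eqref{c-size} that for large $t$
\[ \frac{|k\Sigma|}{|G|}\leq me^{t/(4q)}e^{-t/q}\leq e^{-t/(2q)}\leq e^{-\theta t/2}=e^{-2\delta n}. \qedhere\]
\end{proof}

\subsection{Sampling a set}

\begin{proof}[Proof of \cref{mainthm}]
Let $\mu$ be as in \cref{measure}. Put $\beta\coloneqq|B|^t/|G|$ and $\gamma\coloneqq|G|^{-1/10}$. Applying the spreadness of $B^t$ to a single point, and using $\eps\leq1/10$, we find that
\begin{equation}\label{beta}
\beta\geq|G|^{-\eps/2}\geq|G|^{-1/20}.
\end{equation}
Form $A$ by including each $x\in G$ independently with probability $|B|^t\mu(x)$, which is at most $1$. Then $A\cup-A\cup\{0\}\subseteq\Sigma$, so (iii) holds.

Let $V$ be a coset of index $N\leq|G|^{3/5}$. The expected value of $|A\cap V|/|V|$ is $\beta N\mu(V)$. By Hoeffding's inequality and~\eqref{beta}, the estimate
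\begin{equation}\label{sample}
\Bigl|\frac{|A\cap V|}{|V|}-\beta N\mu(V)\Bigr|\leq\gamma\beta
\end{equation}
fails with probability at most
\[ 2\exp(-2\gamma^2\beta^2|V|)\leq2\exp(-2|G|^{1/10}). \]
Every subgroup of $G$ is generated by $n$ elements, so there are at most $|G|^{n+1}$ cosets. For large $t$ we may thus fix $A$ for which~\eqref{sample} holds for all cosets of index at most $|G|^{3/5}$. Taking $V=G$ shows that the density $\alpha$ of $A$ satisfies
\begin{equation}\label{alpha}
|\alpha-\beta|\leq\gamma\beta.
\end{equation}

We now verify (i), for which the case $N=1$ is trivial. If $2\leq N\leq|G|^{3/5}$, then~\eqref{sample},~\eqref{alpha} and the spreadness of $\mu$ give
\[ \frac{|A\cap V|}{\alpha|V|}\leq\frac{N^{\eps/2}+\gamma}{1-\gamma}\leq N^{\eps/2}\,\frac{1+\gamma}{1-\gamma}\leq N^\eps, \]
provided that $t$ is large enough that $(1+\gamma)/(1-\gamma)\leq2^{\eps/2}$. If $N>|G|^{3/5}$, then~\eqref{beta} and~\eqref{alpha} give $N^\eps\alpha\geq\frac12|G|^{\eps/10}\geq1$ for large $t$, and there is nothing to prove.

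For (ii), let $N\leq e^{\delta n}=e^{\theta t/4}$; this is less than $|G|^{3/5}$. Expand the indicator function of $V$ in the $N$ characters that are constant on $V$. By \cref{measure}(ii),
\[ |N\mu(V)-1|\leq N2^{-\theta t}\leq e^{-2\theta t/5}. \]
Together with~\eqref{sample} and~\eqref{alpha}, this gives
\[ \Bigl|\frac{|A\cap V|}{|V|}-\alpha\Bigr|\leq\frac{e^{-2\theta t/5}+2q^{-t/10}}{1-\gamma}\,\alpha\leq e^{-\theta t/4}\alpha=e^{-\delta n}\alpha \]
for large $t$, as required.
\end{proof}

\section{The closest subgroup}

In this section we prove \cref{main-entropy}. Say that a random variable $X$ on a finite abelian group $G$ is \emph{entropically $\eps$-spread} if
\[ \ent{\pi_H(X)}\geq(1-\eps)\log[G:H] \]
for every subgroup $H$. This is weaker than asking for the law of $X$ to be $\eps$-spread, which is why a much smaller example is possible.

\begin{lemma}\label{ent-product}
If $X_1,X_2$ are independent and entropically $\eps$-spread, then $X=(X_1,X_2)$ is entropically $\eps$-spread.
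\end{lemma}

\begin{proof}
Let $H\leq G_1\times G_2$, and let $H_1,H_2$ be as in~\eqref{index}. The variable $\pi_{H_1}(X_1)$ is a function of $\pi_H(X)$, and also a function of $X_1$. Hence
\[ \ent{\pi_H(X)}\geq\ent{\pi_{H_1}(X_1)}+\ent{\pi_H(X)\,|\,X_1}. \]
Once $X_1$ is fixed, $\pi_H(X)$ and $\pi_{H_2}(X_2)$ determine each other. By independence, the last term equals $\ent{\pi_{H_2}(X_2)}$, and the claim follows from~\eqref{index}.
\end{proof}

\begin{proposition}\label{projective}
Let $m,k\geq2$. There are a group $G_0=Z^{n_0}$ with $\log|G_0|\ll_m k4^k$ and a symmetric set $A_0\subseteq G_0$ such that $U_{A_0}$ is entropically $\frac13$-spread and $jA_0\neq G_0$ for all $1\leq j\leq k$.
\end{proposition}

\begin{proof}
Let $P$ be the set of points of the $k$-dimensional projective space over $\F_4$, so that $|P|=(4^{k+1}-1)/3$. Let $\Gamma\coloneqq Z^w$, where $w$ is minimal subject to $|\Gamma|\geq36|P|$, and put $G_0\coloneqq\Gamma^P$. Then $\log|G_0|\leq|P|\log(36m|P|)\ll_m k4^k$. Define
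\[ A_0\coloneqq\bigl\{x\in\Gamma^P:\{p\in P:x_p=0\}\text{ is a hyperplane}\bigr\}. \]
This set is symmetric. Any $k$ hyperplanes have a common point, so for $1\leq j\leq k$ every element of $jA_0$ vanishes at some point of $P$. Thus $jA_0\neq G_0$.

Let $H\leq G_0$ have index $N\geq2$, and write $\pi\coloneqq\pi_H$. Let $X\coloneqq U_{A_0}$, and let $T\subseteq P$ be the set of points at which $X$ is non-zero. Then $T$ is the complement of a uniformly random hyperplane. In particular, each point belongs to $T$ with probability
\[ 1-\frac{4^k-1}{4^{k+1}-1}\geq\frac34. \]
Given $T$, the variable $X$ is uniform on a subset of the subgroup $\Gamma^T\leq\Gamma^P$, of relative density $(1-1/|\Gamma|)^{|T|}\geq35/36$. Each value of $\pi(X)$ therefore has conditional probability at most $\frac{36}{35}|\pi(\Gamma^T)|^{-1}$, and so
\begin{equation}\label{cond}
\ent{\pi(X)}\geq\ent{\pi(X)\,|\,T}\geq\E\log|\pi(\Gamma^T)|-\log\tfrac{36}{35}.
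\end{equation}

Enumerate $P$ as $p_1,p_2,\dots$, and let $M_i\coloneqq\pi(\Gamma^{\{p_i\}})$. Let $a_i$ be the index of $M_1+\dots+M_{i-1}$ in $M_1+\dots+M_i$, so that $\prod_ia_i=N$. For a subgroup $W$, the index $[W+M_i:W]=[M_i:M_i\cap W]$ can only increase when $W$ is made smaller. Building up $\pi(\Gamma^T)=\sum_{p_i\in T}M_i$ one summand at a time, we deduce that
\[ \log|\pi(\Gamma^T)|\geq\sum_{p_i\in T}\log a_i. \]
It follows that $\E\log|\pi(\Gamma^T)|\geq\frac34\log N$. Since $\log\frac{36}{35}\leq\frac1{12}\log2$, the bound~\eqref{cond} gives $\ent{\pi(X)}\geq\frac23\log N$.
\end{proof}

\begin{proof}[Proof of \cref{main-entropy}]
Apply \cref{projective} with $k\coloneqq2\lfloor\frac1{10}\log\log K\rfloor$. Since $\frac15\log4<0.3$, we have $\log|G_0|\leq(\log K)^{0.3}$ for large $K$. Put
\[ t\coloneqq\Bigl\lfloor\frac{\log K}{\log|G_0|}\Bigr\rfloor\geq\tfrac12(\log K)^{0.7},\qquad G\coloneqq G_0^t,\qquad A\coloneqq A_0^t. \]
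Then $|A+A|\leq|G|\leq K \leq K|A|$, and $U_A$ is entropically $\frac13$-spread by \cref{ent-product}.

For any subgroup $H$ we have $\ent{U_A-U_H}=\log|H|+\ent{\pi_H(U_A)}$, where $U_A$ and $U_H$ are independent. Consequently,
\begin{equation}\label{gap}
\dist{U_A}{U_H}-\dist{U_A}{U_G}=\ent{\pi_H(U_A)}-\tfrac12\log[G:H]\geq\tfrac16\log[G:H].
\end{equation}
This proves (i).

Now suppose that a coset of $H$ lies in $\ell A-\ell A=(2\ell A_0)^t$, where $1\leq\ell\leq\frac1{10}\log\log K$. Then $2\ell\leq k$, so $2\ell A_0\neq G_0$, and the projection of $H$ to each of the $t$ factors is a proper subgroup. Thus $[G:H]\geq2^t$. The right-hand side of~\eqref{gap} is then at least $\frac16t\log2$, which exceeds $(\log K)^{1/2}$ for large $K$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{alwz}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

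\bibitem{cgfs}
F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{fei}
Y.~Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, preprint, arXiv:2611.38354.

\bibitem{frankl}
P.~Frankl, \emph{The shifting technique in extremal set theory}, in Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. \textbf{123}, 81--110.

\bibitem{ggmt}
W.~T.~Gowers, B.~J.~Green, F.~Manners and T.~C.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{ggmt-torsion}
W.~T.~Gowers, B.~J.~Green, F.~Manners and T.~C.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{hkl}
K.~Hosseini, Z.~Kelley and S.~Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, preprint, arXiv:2612.03344.

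\bibitem{km}
Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions}, in Proceedings of FOCS 2023, 933--973.

\bibitem{lsz}
S.~Lovett, N.~Solomon and J.~Zhang, \emph{From DNF compression to sunflower theorems via regularity}, in Proceedings of the 34th Computational Complexity Conference, 2019.

\bibitem{extractors}
\emph{Low-error extractors}, preprint, arXiv:2612.49346.

\bibitem{prs}
J.~Polcyn, C.~Reiher and T.~Schoen, \emph{The last Schoen theorem}, preprint, arXiv:2612.02101.

\bibitem{sanders}
T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\end{thebibliography}
\end{document}
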